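# Which magnetic fields can confine two-dimensional Dirac particles?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all magnetic fields $B$ on the plane for which some electric potential gives the massless Dirac operator purely discrete spectrum. No sign, symmetry or growth condition is imposed on $B$. The criterion is isoperimetric: the largest ratio of flux to perimeter among domains in a disc of fixed radius must diverge as the disc moves to infinity. The same ratio determines, up to absolute constants, the widest spectral gap that an electric potential can open. For weak bounded fields we find the exact asymptotics of this gap. In the periodic case it is given by Mañé's critical value.

## 1. Introduction

Electrons of low energy in graphene are modelled by the massless Dirac operator $D_0$ on the plane, and they are hard to trap. Because of the Klein effect, electric walls do not act as they do for Schrödinger operators: the spectrum of $D_0+V$ is known to be all of $\mathbb R$ for wide classes of potentials [17]. A magnetic field $B=\operatorname{curl}\mathbf A$ tending to infinity does better. The spectrum of $D_{\mathbf A}$ is then discrete apart from an infinitely degenerate eigenvalue at zero [8].

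The two fields together can remove the essential spectrum completely. Improving a result of Suzuki [19], Mehringer and Stockmeyer [13] proved that $H=D_{\mathbf A}+V$ has compact resolvent if, as $|x|\to\infty$,
$$|V|\to\infty,\qquad \nabla V/V\to0,\qquad \limsup V^2/(2|B|)<1 .$$
They also showed that the constant $1$ is optimal. These hypotheses force $B$ to have a fixed sign near infinity and to diverge there.

There is evidence that neither property is essential. Snyman [18] found that a periodic field of mean zero can open a gap when it is combined with a correlated electric potential, and Bal [2] has recently studied this effect by homogenization. For magnetic Schrödinger operators, necessary and sufficient conditions for discreteness are available in terms of capacity [10]. We know of no comparable description of the fields that can confine Dirac particles.

Here we give such a description. For a disc $Q$ put
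$$\kappa(Q)=\kappa_B(Q):=\sup_{\Omega\Subset Q}\frac{\big|\int_\Omega B\big|}{|\partial\Omega|},\tag{1}$$
where $\Omega$ runs over smooth Jordan domains and $|\partial\Omega|$ is the perimeter. This is also the least sup norm of a vector potential of $B$ on $Q$. Thus $\kappa^2/2$ is a local version of Mañé's critical value of the classical magnetic flow; see [4], and [9] for its role in the theory of Schrödinger operators.

We prove that some $V$ makes the spectrum of $H$ discrete **if and only if** $\kappa(Q(x,r))\to\infty$ as $|x|\to\infty$, for every $r>0$ (Theorem 1). We also determine the widest gap that $V$ can open, up to absolute constants for all fields (Theorem 2) and asymptotically for weak bounded fields (Theorem 3). Some consequences are the following.

- (a) Every field that confines a spinless Schrödinger particle also confines a Dirac particle for a suitable $V$. An example is $B=x_1x_2$.
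- (b) The converse fails. There are smooth fields $B\ge0$ of arbitrarily small total flux, lying in $L^p$ for all $1\le p<2$, that confine Dirac particles for a suitable $V$.
- (c) If $B\in L^p$ for some $2\le p<\infty$, then $\sigma(H)=\mathbb R$ for every $V$.
- (d) For every nonzero almost periodic field, some $V$ opens a gap.

The main work is the construction of $V$. A one-dimensional electric superlattice slows Dirac particles down in one direction [16]. Iterating this effect in the manner of Nash and Kuiper [14, 11], we show that electric potentials can imitate any metric longer than the Euclidean one. This allows us to stretch an arbitrary field into a standard arrangement of long tubes, each enclosing a small flux. In these tubes we place potential wells whose Kramers doublets are split by the flux. The split doublets then act on the rest of the plane like a mass term.

*Plan of the paper.* Section 2 contains the precise statements. Section 3 gives the obstruction to confinement, Section 4 the change of metric, and Section 5 the estimate for the standard arrangement. Theorems 1 and 2 are proved in Section 6, and Theorem 3 in Section 7. Two auxiliary lemmas are proved in the appendices.

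## 2. Main results

Let $\mathbf A\in C(\mathbb R^2,\mathbb R^2)$, which we also regard as a 1-form. The field $B=\operatorname{curl}\mathbf A$ is a distribution, and $\int_\Omega B$ means $\oint_{\partial\Omega}\mathbf A$. For real $V\in L^\infty_{\rm loc}$ we consider
$$H=D_{\mathbf A}+V,\qquad D_{\mathbf A}=\sum_{j=1,2}\sigma_j(-i\partial_j-A_j)$$
in $L^2(\mathbb R^2,\mathbb C^2)$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. By local elliptic regularity and a cutoff argument, $H$ is essentially self-adjoint on $C_0^\infty$ (compare [3]).

We write $Q(x,r)$ for the open disc with centre $x$ and radius $r$, and $\lambda Q$ for the concentric dilate of a disc $Q$. Define the length
$$\ell_B(x):=\inf\{r>0:\ r\,\kappa_B(Q(x,r))\ge1\}\in(0,\infty].$$
For a constant field it equals $\sqrt{2/|B|}$.

**Theorem 1.** *The following are equivalent.*

1. *There is $V\in C^\infty(\mathbb R^2,\mathbb R)$ such that $D_{\mathbf A}+V$ has compact resolvent.*
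2. *There is a real $V\in L^\infty_{\rm loc}$ with this property.*
3. *For every $r>0$, $\kappa_B(Q(x,r))\to\infty$ as $|x|\to\infty$.*
4. *$\ell_B(x)\to0$ as $|x|\to\infty$.*

Since constants can be added to $V$, the optimal half-width of a spectral gap is
$$\Gamma(B):=\sup_{V\in L^\infty_{\rm loc}}\operatorname{dist}\big(0,\sigma(D_{\mathbf A}+V)\big).$$

**Theorem 2.** *There is an absolute constant $c>0$ such that, for every $B$,*
$$\frac{c}{\sup\ell_B}\le\Gamma(B)\le\frac{11}{\sup\ell_B}.$$
*In particular, $\sigma(D_{\mathbf A}+V)=\mathbb R$ for all $V$ if and only if $\sup\ell_B=\infty$.*

**Theorem 3.** *If $B\in L^\infty(\mathbb R^2)$, then*
$$\lim_{\varepsilon\downarrow0}\frac{\Gamma(\varepsilon B)}{\varepsilon}=\kappa_\infty:=\lim_{r\to\infty}\ \inf_x\kappa_B(Q(x,r))\in[0,\infty].$$

**Remark 1.** For periodic $B$, the number $\kappa_\infty$ is the least sup norm of a vector potential on $\mathbb R^2$. Hence $\kappa_\infty^2/2$ is Mañé's critical value of the universal cover. For example, $\Gamma(\varepsilon\cos x_1)\sim\varepsilon$.

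**Remark 2.** The lower bounds are obtained with smooth potentials, which in general oscillate rapidly. The theorems classify magnetic fields. They do not decide whether a prescribed pair $(B,V)$ has discrete spectrum, which is the question treated in [13, 19].

**Corollary 1.** *Call $B$ confining if it satisfies the conditions of Theorem 1.*

- *(a) If $(-i\nabla-\mathbf A)^2$ has compact resolvent, then $B$ is confining.*
- *(b) A polynomial $B$ is confining if and only if $\sum_\beta|\partial^\beta B(x)|\to\infty$ as $|x|\to\infty$.*
- *(c) If $\sup_x\|B\|_{L^2(Q(x,1))}<\infty$, then $B$ is not confining. If $B\in L^p$ with $2\le p<\infty$, then $\Gamma(B)=0$.*
- *(d) If $B\not\equiv0$ is Bohr almost periodic, then $\Gamma(B)>0$.*

*Proof.* (a) If condition 3 fails, Lemma 1 below gives infinitely many disjoint discs of equal radius on which $\mathbf A$ is uniformly bounded after a change of gauge. Bump functions on these discs have bounded magnetic energy.

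(b) The map $B\mapsto\kappa_B(Q(0,r))$ is a norm on the polynomials of degree at most $\deg B$, and all such norms are equivalent.

(c) The Cauchy–Schwarz and isoperimetric inequalities give $\kappa(Q)\le(4\pi)^{-1/2}\|B\|_{L^2(Q)}$.

(d) Some disc has nonzero flux, and a relatively dense set of its translates carries at least half of that flux. Hence $\sup\ell_B<\infty$. ∎

**Example 1.** Choose distinct points $x_k\to\infty$ such that $\operatorname{dist}(x,\{x_k\})\to0$ as $|x|\to\infty$. Let $B$ be a sum of disjoint positive bumps, the $k$-th having centre $x_k$, radius $r_k\to0$ and flux $kr_k$. Then condition 3 holds. The $k$-th bump contributes $Ck^pr_k^{2-p}$ to $\int B^p$. If $r_k$ decreases fast enough, $B$ lies in $L^p$ for all $1\le p<2$ and its total flux is as small as we wish.

## 3. Vector potentials and time reversal

We begin with two properties of the ratio (1). The first is the duality familiar from Mañé's theory.

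**Lemma 1.** *Let $Q$ be a disc of radius $r$ and let $\kappa=\kappa(Q)$.*

- *(a) There is a Lipschitz function $\phi$ with $|\mathbf A-\nabla\phi|\le\kappa$ almost everywhere on $Q$.*
- *(b) There is a smooth Jordan domain $\Omega\Subset Q$ with $|\partial\Omega|\le20r$ and $|\int_\Omega B|\ge\kappa|\partial\Omega|/3$.*

*Proof.* A closed polygon in general position splits into simple ones, and both length and circulation are additive. By approximation, $\kappa$ is therefore the supremum of $\oint_\gamma\mathbf A/|\gamma|$ over all oriented closed polygons in $Q$.

Let $\phi(x)$ be the infimum of $\kappa|\gamma|+\int_\gamma\mathbf A$ over polygonal paths in $Q$ from a fixed point to $x$. Closing up the path shows that $\phi$ is finite. Appending a segment gives
$$\Big|\phi(y)-\phi(x)-\int_{[x,y]}\mathbf A\Big|\le\kappa|x-y|,$$
which proves (a).

For (b), take a closed polygon $\gamma$ with circulation at least $\frac34\kappa|\gamma|$. If $|\gamma|>16r$, cut it into arcs with lengths in $[8r,16r]$. On one of these, of length $L$, the integral of $\mathbf A-d\phi$ is at least $\frac34\kappa L$. Close this arc by a chord. The new polygon has length at most $L+2r\le18r$ and circulation at least
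$$\kappa\big(\tfrac34L-2r\big)\ge\tfrac25\kappa(L+2r).$$
In either case, pass to the best simple loop and round off its corners. ∎

The obstruction to confinement is a local form of the $\mathbb Z_2$ protection of a single Dirac cone, which is well known in physics [15]. The proof follows the ideas of Vafa and Witten [20]. It uses the mod 2 index [1] of a spectral localizer [12].

**Lemma 2.** *For every $V$ and every disc $Q$ of radius $r$, there is a nonzero $\psi\in H^1$ supported in $\overline Q$ with*
$$\|H\psi\|\le\big(\kappa(Q)+10/r\big)\|\psi\|.$$

*Proof.* By Lemma 1(a) it suffices to treat $\mathbf A=0$. We may assume that $Q=Q(0,r)$ and that $V=0$ outside $Q$. Let $\tau_j$ be a second set of Pauli matrices and let $k=8/r^2$. On $L^2(\mathbb R^2,\mathbb C^2\otimes\mathbb C^2)$ consider
$$\mathcal L_s=(D_0+sV)\tau_3+k(x_1\tau_1+x_2\tau_2),\qquad 0\le s\le1 .$$
A computation gives
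$$\|\mathcal L_s\Psi\|^2=\|(D_0+sV)\Psi\|^2+k^2\||x|\Psi\|^2+k\langle\Psi,(\sigma_1\tau_2-\sigma_2\tau_1)\Psi\rangle.\tag{2}$$
The matrix in the last term has eigenvalues $-2,0,0,2$. Hence $\mathcal L_0^2$ is a shifted harmonic oscillator with one-dimensional kernel, and every $\mathcal L_s$ has compact resolvent.

Complex conjugation followed by $\sigma_2\tau_2$ anticommutes with $\mathcal L_s$. The spectrum is thus symmetric about zero, with multiplicities, and the parity of $\dim\ker\mathcal L_s$ does not depend on $s$. So there is a unit vector $\Psi\in\ker\mathcal L_1$. By (2), $\|H\Psi\|\le4/r$ and $\||x|\Psi\|\le r/2$.

With $\chi=(1-|x|/r)_+$ we obtain $\|\chi\Psi\|\ge\frac12$ and $\|H\chi\Psi\|\le5/r$. One of the two spinor components of $\chi\Psi$ has the required property. ∎

## 4. Electric potentials and changes of metric

In this section all data are smooth. A *frame* is a pair of pointwise independent maps $e_1,e_2:\mathbb R^2\to\mathbb R^3$. It defines a metric $g$ by $g^{jk}=e_j\cdot e_k$, and an operator
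$$D[e]=\tfrac12\sum_j\{\boldsymbol\sigma\cdot e_j,\,-i\partial_j-A_j\}\quad\text{in }L^2(\mathbb R^2,dx),$$
where $\boldsymbol\sigma=(\sigma_1,\sigma_2,\sigma_3)$ and $\{\cdot,\cdot\}$ is the anticommutator. Put
$$\Gamma(g,\mathbf A):=\sup_{V\in C^\infty(\mathbb R^2,\mathbb R)}\ \inf_{0\ne\psi\in C_0^\infty}\frac{\|(D[e]+V)\psi\|}{\|\psi\|}.$$

This number does not depend on the frame. Indeed, two frames $e,e'$ of the same metric differ by a map into $SO(3)$, which lifts to a map $\mathcal U$ into $SU(2)$. The difference $\mathcal U^*D[e]\,\mathcal U-D[e']$ is a Hermitian matrix function independent of $\mathbf A$. Taking $\mathbf A=0$, we see that it commutes with the time reversal $\psi\mapsto i\sigma_2\bar\psi$. It is therefore a real scalar and can be absorbed in $V$.

Let $g_0$ be the Euclidean metric. For $g=\rho^2g_0$ we may take $D[e]=\rho^{-1/2}D_{\mathbf A}\rho^{-1/2}$. Transforming spinors as half-densities shows that $\Gamma(F^*g,F^*\mathbf A)=\Gamma(g,\mathbf A)$ for every diffeomorphism $F$. Moreover $\Gamma(\lambda^2g,\mathbf A)=\Gamma(g,\mathbf A)/\lambda$ for constant $\lambda>0$, and replacing $\mathbf A$ by $\mathbf A'$ changes $\Gamma$ by at most $\sup|\mathbf A-\mathbf A'|_g$.

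Let $\mathcal F$ be the set of smooth proper maps of $\mathbb R^2$ that lie in the closure of the diffeomorphisms in the strong (Whitney) $C^1$ topology. This set is closed under composition: approximate the outer map first and then the inner one.

**Proposition 1.** *If $F\in\mathcal F$ and $F^*g\le g'$, then $\Gamma(g,\mathbf A)\ge\Gamma(g',F^*\mathbf A)$.*

*Proof.* For each $\varepsilon>0$ there is a diffeomorphism $\tilde F$ with $\tilde F^*g<(1+\varepsilon)^2g'$ and $|\tilde F^*\mathbf A-F^*\mathbf A|_{g'}\le\varepsilon$. By the rules above, we may therefore assume that $F=\mathrm{id}$ and $g<g'$.

*One corrugation.* Let $e'$ be any frame. Write
$$e_1'=b\,\mathbf t_2+f\,\mathbf t_1,\qquad e_2'=q\,\mathbf t_2,$$
with $\mathbf t_1,\mathbf t_2,\mathbf t_3$ orthonormal and $f,q>0$. Thus $f$ is the minimum of $|\xi_1e_1'+\xi_2e_2'|$ over $\xi_1=1$.

Let $J_0$ be the Bessel function. Near $y=0$ there is a smooth odd function $s$ with $J_0(s(y))=(1+y^2)^{-1/2}$, because both $J_0$ and the right side are even with a nondegenerate maximum at $0$. Given $a\in C_0^\infty$ with $|a|\le y_0f$, where $y_0$ is a small absolute constant, set $\omega_n=s(a/f)\sin(nx_2)$ and
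$$e_{n,1}=b\,\mathbf t_2+\sqrt{f^2+a^2}\,(\cos\omega_n\,\mathbf t_1+\sin\omega_n\,\mathbf t_3),\qquad e_{n,2}=e_2'.$$
The inverse metric of $e_n$ is that of $e'$ plus $a^2\partial_1\otimes\partial_1$. The difference $v_n=e_{n,1}-e_1'$ is supported in $\operatorname{supp}a$ and satisfies $|v_n|\le f/2$. By the choice of $s$, both $v_n$ and $\partial_1v_n$ tend to zero weak-$*$ in $L^\infty$.

Suppose that $H'=D[e']+V$ satisfies $\|H'\psi\|\ge\lambda\|\psi\|$ on $C_0^\infty$, and let $\lambda'<\lambda$. We claim that
$$H_n=D[e_n]+V=H'+\tfrac12\{\boldsymbol\sigma\cdot v_n,-i\partial_1-A_1\}$$
satisfies the same bound with $\lambda'$ for large $n$.

If not, there are unit vectors $\psi_n\in C_0^\infty$, along a subsequence, such that $u_n=H_n\psi_n$ has norm at most $\lambda'$. Gårding's inequality for $(H')^2$ and the bound $|v_n|\le f/2$ show that $\psi_n$ is bounded in $H^1_{\rm loc}$. Pass to a subsequence with $\psi_n\to\psi$ in $L^2_{\rm loc}$ and $u_n\rightharpoonup u$ in $L^2$. Since $H_n\varphi\rightharpoonup H'\varphi$ for test functions $\varphi$, we have $H'\psi=u$.

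Choose $\chi\in C_0^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $\operatorname{supp}a$. The compactly supported $H^1$ functions $\tilde\psi_n=\chi\psi+(1-\chi)\psi_n$ satisfy $\|\tilde\psi_n\|\to1$ and
$$H'\tilde\psi_n=u+(1-\chi)(u_n-u)+o(1).$$
Therefore
$$\|H'\tilde\psi_n\|^2\le\|u\|^2+\|u_n-u\|^2+o(1)=\|u_n\|^2+o(1).$$
This contradicts $\lambda'<\lambda$ and proves the claim.

*Iteration.* As in [14], a partition of unity represents the positive definite tensor $g^{-1}-g'^{-1}$ as a locally finite sum $\sum_ka_k^2\,\nu_k\otimes\nu_k$, with $a_k\in C_0^\infty$ and constant unit vectors $\nu_k$. We split each term into finitely many equal ones, so that the smallness condition holds with respect to $g'$. It persists when the inverse metric increases, since $f$ then increases.

Start from a frame of $g'$ and add the terms one at a time, in rotated coordinates. Choose the losses $\lambda-\lambda'$ to have arbitrarily small sum. Each compact set is affected only finitely often. In the limit we obtain a smooth frame of $g$ with the desired bound on $C_0^\infty$. ∎

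## 5. An estimate for the standard arrangement

We identify $\mathbb R^2$ with $\mathbb C$. Let $M\ge100$ be an integer, to be fixed in Lemma 4, and put $t_k=-k/M$. An *arrangement* consists of an integer $N=N(n)\ge M$ for each $n\in10\mathbb Z^2$, together with

- the *side discs* $Q\big(n-e^{t_k},\,e^{t_k}/(10M)\big)$, for $1\le k\le N$;
- the *central disc* $Q(n,e^{t_N-1})$.

All side discs, with at most one exception for each $n$, are declared *active*. We denote the disc with centre $p$ by $Q_p$ and its radius by $r_p$. The discs $2Q_p$ are disjoint. On them we use the coordinates $z=p+re^{i\theta}$ and $r=r_pe^\tau$. Let $\mathcal O$ be the complement of $\bigcup Q_p$. Put $d(z)=\max(|z-n|,e^{t_N})$, where $n$ is the lattice point nearest to $z$.

Let $\mathbf a$ be a smooth vector potential whose field vanishes on $\mathcal O$ and is radial in each disc. Let $2\pi\alpha_p(\tau)$ be its flux through $Q(p,r_pe^\tau)$, and write $\alpha_p=\alpha_p(0)$. We call $\mathbf a$ *$(\delta,K)$-admissible* if $|\alpha_p(\tau)|\le\delta$ in all discs and if, in the active discs,
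$$\alpha_p\ne0,\qquad|\alpha_p(\tau)|\le K|\alpha_p|,\qquad\alpha_p(\tau)=\alpha_p\ \text{ for }-2T_p\le\tau\le0,$$
where $T_p:=\log(1/|\alpha_p|)$. Put $w_p=|\alpha_p|$ for active discs and $w_p=1$ for the others. Define the weight
$$w=1/d\ \text{ on }\mathcal O,\qquad w=w_p/r\ \text{ on }Q_p.$$

**Proposition 2.** *There is an absolute choice of $M$ with the following property. For $K\ge2$ and $\eta\in(0,1)$ there are $\delta\in(0,1)$ and $C>0$ such that, for every arrangement and every $(\delta,K)$-admissible $\mathbf a$, some real $U\in C^\infty$ satisfies*
$$\|w^{1/2}\psi\|\le C\|w^{-1/2}(D_{\mathbf a}+U-W)\psi\|,\qquad\psi\in C_0^\infty.\tag{3}$$
*Here $W$ is any real function that vanishes outside the active discs, is radial in each of them, and obeys*
$$|W|\le Kw\ \text{ everywhere},\qquad|W|\le(1-\eta)w\ \text{ for }-2T_p\le\tau\le-1.\tag{4}$$

The function $W$ is needed only for Theorem 3.

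We first separate variables. On $2Q_p$ we have $\mathbf a=\alpha_p(\tau)\,d\theta+d\chi_p$ with $\chi_p$ smooth. Expand
$$e^{-i\chi_p}\psi=(2\pi r)^{-1/2}\sum_{j\in\mathbb Z+1/2}\begin{pmatrix}\varphi_j^+(\tau)\,e^{i(j-1/2)\theta}\\ i\varphi_j^-(\tau)\,e^{i(j+1/2)\theta}\end{pmatrix}.$$
Let $Z_j=(X_j,Y_j)$ be $(\varphi_j^+,-\varphi_j^-)$ for $j>0$ and $(\varphi_j^-,\varphi_j^+)$ for $j<0$. If $U-W=u(\tau)/r$, then $r(D_{\mathbf a}+U-W)$ acts on $Z_j$ as
$$h_jZ=(-Y'-\mu_jY+uX,\ X'-\mu_jX+uY),\qquad\mu_j=|j|-\operatorname{sgn}(j)\,\alpha_p(\tau).\tag{5}$$
With norms taken in $L^2(-\infty,0)$, the disc $Q_p$ contributes $w_p\sum_j\|Z_j\|^2$ and $w_p^{-1}\sum_j\|h_jZ_j\|^2$ to the squares of the two norms in (3). We write $Z_j(0)=(\xi_{p,j},\zeta_{p,j})$.

The function $\operatorname{Re}\langle\sigma_3\psi,D_{\mathbf a}\psi\rangle_{\mathbb C^2}$ is a divergence. Its integral over $Q_p$ equals $\sum_j\operatorname{Re}\big(\overline{\varphi_j^+}\varphi_j^-\big)(0)$. Hence
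$$\operatorname{Re}\int_{\mathcal O}\langle\sigma_3\psi,D_{\mathbf a}\psi\rangle=\sum_{p,j}\operatorname{sgn}(j)\operatorname{Re}(\bar\xi_{p,j}\,\zeta_{p,j}).\tag{6}$$

The next lemma, proved in Appendix A, says that a suitable well makes the terms $j=\pm\frac12$ of this sum positive.

**Lemma 3.** *Let $\delta$ be small in terms of $K$ and $\eta$. There is a smooth $U$, radial and compactly supported in each active disc and zero elsewhere, such that for all $W$ as above and all $p,j$,*
$$w_p\|Z_j\|^2\le C\big(|\xi_{p,j}|^2+w_p^{-1}\|h_jZ_j\|^2\big),\tag{7}$$
$$|j|\,|\zeta_{p,j}-m_{p,j}\xi_{p,j}|^2\le C\big(w_p^{-1}\|h_jZ_j\|^2+\delta^2|\xi_{p,j}|^2\big).\tag{8}$$
*Here $c\le\operatorname{sgn}(j)\,m_{p,j}\le C$ if $p$ is active and $|j|=\frac12$, and $m_{p,j}=0$ otherwise. The constants $c,C>0$ depend only on $K$ and $\eta$.*

To control $\psi$ outside the discs, set
$$\mathcal N=\int_{\mathcal O}\frac{|\psi|^2}{d}+\sum_{p,j}|\xi_{p,j}|^2,\qquad\mathcal S=\sum_{p\text{ active},\ |j|=1/2}|\xi_{p,j}|^2,\qquad\mathcal Y=\sum_{p,j}|j|\,|\zeta_{p,j}|^2.$$

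**Lemma 4.** *There are absolute constants $M,\delta_0,C$ such that, for $\delta\le\delta_0$,*
$$\mathcal N\le C\Big(\int_{\mathcal O}d\,|D_{\mathbf a}\psi|^2+\mathcal Y+\mathcal S\Big).$$

*Proof.* In this proof $C$ is independent of $M$, while $C_M$ may depend on it.

*Filling the discs.* Define $\tilde{\mathbf a}=\mathbf a$ and $\tilde\psi=\psi$ on $\mathcal O$. In $Q_p$ put $\tilde{\mathbf a}=d\chi_p$, and let $e^{-i\chi_p}\tilde\psi$ be the harmonic extension of the boundary values of $e^{-i\chi_p}\psi$. Its modes are $(\xi_{p,j}e^{|j|\tau},\,\zeta_{p,j}e^{(|j|+1)\tau})$. Thus $\tilde\psi\in H^1$ has compact support, and
$$r_p\int_{Q_p}|D_{\tilde{\mathbf a}}\tilde\psi|^2=\sum_j(2|j|+1)|\zeta_{p,j}|^2,\qquad2\pi r_p|\tilde\psi(p)|^2=\sum_{|j|=1/2}|\xi_{p,j}|^2.\tag{9}$$

*A local estimate.* Let $R'$ be a bounded connected open set, $R\subset R'$ compact, and $J\subset R'$ a compact segment. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $\|\mathbf b\|_\infty\le3$ and $\varphi\in H^1(R')$,
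$$\|\varphi\|^2_{L^2(R)}\le\varepsilon\|\varphi\|^2_{L^2(R')}+C_\varepsilon\big(\|D_{\mathbf b}\varphi\|^2_{L^2(R')}+\|\varphi\|^2_{L^2(J)}\big).\tag{10}$$
Otherwise interior elliptic estimates and compactness produce a nonzero solution of $D_{\mathbf b}\varphi=0$, with $\mathbf b$ bounded, that vanishes on $J$. Solving a $\bar\partial$ equation shows that each component of such a solution is a nonvanishing continuous function times a holomorphic or antiholomorphic one. So $\varphi=0$, a contradiction.

We use (10) with $J=[-1,-e^{-1}]$ and three pairs of sets centred at the origin.

1. $R$ is the closed square of side $10$ without $Q(0,1)$, and $R'$ is the open square of side $12$ without $\overline{Q(0,1/4)}$.
2. $R=\{e^{-1}\le|z|\le1\}$ and $R'=\{\frac14<|z|<2\}$. These sets and $J$ are dilated by $e^t$, for each integer $t\in[t_N+1,0]$.
3. $R=\overline{Q(0,1)}$ and $R'=Q(0,2)$. These sets and $J$ are dilated by $e^{t_N+1}$.

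After translation to the lattice points, the sets $R$ cover the plane and the sets $R'$ have bounded overlap. On each $R'$ the function $d$ is comparable to the dilation factor.

Each $R'$ meets at most $CM$ discs. Subtracting the forms $\alpha_p1_{\{r>r_p\}}d\theta$ of these discs from $\tilde{\mathbf a}$ leaves a closed form on $R'$. This closed form is gauge equivalent to $\beta\,d\arg(z-n)$ with $|\beta|\le\frac12$, and to zero in case 3. So if $CM^2\delta\le1$, the rescaled $\tilde{\mathbf a}$ is gauge equivalent to a potential bounded by $3$.

We now sum (10), absorb the term with $\varepsilon$, and use the interior gradient estimate. Let $\tilde\nabla=\nabla-i\tilde{\mathbf a}$, and let $I$ be the union of the segments $\{n-e^t:t_N\le t\le0\}$. We obtain
$$\widetilde{\mathcal N}:=\int\Big(\frac{|\tilde\psi|^2}{d}+d\,|\tilde\nabla\tilde\psi|^2\Big)\le C\int d\,|D_{\tilde{\mathbf a}}\tilde\psi|^2+C\int_I|\tilde\psi|^2.\tag{11}$$

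*Sampling.* The discs $30Q_p$ with $p$ active cover $I$ and have bounded overlap. On them $r_p\le Cd/M$. Apply the trace and Poincaré inequalities to $|\tilde\psi|$ on $30Q_p$. Then apply Poincaré's inequality and the mean value property to $e^{-i\chi_p}\tilde\psi$ on $Q_p$. This gives
$$\int_{I\cap30Q_p}|\tilde\psi|^2\le Cr_p|\tilde\psi(p)|^2+Cr_p\int_{30Q_p}|\tilde\nabla\tilde\psi|^2.$$
By (9), $\int_I|\tilde\psi|^2\le C\mathcal S+(C/M)\widetilde{\mathcal N}$. We fix $M$ so large that the last term can be absorbed in (11). Together with (9), this bounds $\int_{\mathcal O}|\psi|^2/d$ as claimed.

Finally, on $0<\tau<\log2$ the second component of (5) is $X_j'-\mu_jX_j$, with $\mu_j>0$. Integrating backwards to $\tau=0$ gives
$$\sum_j|\xi_{p,j}|^2\le C_M\int_{2Q_p\setminus Q_p}\Big(\frac{|\psi|^2}{d}+d\,|D_{\mathbf a}\psi|^2\Big).$$
Summing over $p$ completes the proof. ∎

*Proof of Proposition 2.* Let $\mathcal E=\|w^{-1/2}(D_{\mathbf a}+U-W)\psi\|^2$. By (8),
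$$\mathcal Y\le C(\mathcal S+\mathcal E+\delta^2\mathcal N).$$
By (6), (8) and the Cauchy–Schwarz inequality,
$$\mathcal S\le C\big(\sqrt{\mathcal N\mathcal E}+\delta\mathcal N\big).$$
Lemma 4 now yields $\mathcal N\le C(\mathcal E+\sqrt{\mathcal N\mathcal E}+\delta\mathcal N)$, with $C$ independent of $\delta$. Hence $\mathcal N\le C\mathcal E$ for small $\delta$. The contribution of the discs to (3) is then bounded by (7). ∎

To produce admissible potentials we stretch the discs radially.

**Lemma 5.** *Let $\mathbf a_1$ be a smooth form whose field is supported in the closures of the discs $\frac12Q_p$. Let positive numbers $T_p,\varepsilon_p$ be given. There is a diffeomorphism $\Sigma$, equal to the identity on $\mathcal O$ and given in $Q_p$ by*
$$p+r_pe^{\tau+i\theta}\mapsto p+R_p(\tau)e^{i\theta},\qquad0<R_p'\le r_p,\qquad R_p(-2T_p)>r_p/2,$$
*such that $\Sigma^*\mathbf a_1=\mathbf a+\mathbf b$ with the following properties.*

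- *The field of $\mathbf a$ vanishes on $\mathcal O$ and is radial in each disc. Its flux through $Q(p,r_pe^\tau)$ equals that of $\mathbf a_1$ through $Q(p,R_p(\tau))$.*
- *The form $\mathbf b$ vanishes on $\mathcal O$, and $|\mathbf b|\le\varepsilon_p/r$ on $Q_p$.*

*Proof.* In $Q_p$, let $B_1$ be the field of $\mathbf a_1$ and $\bar B_1$ its angular mean. Solve $\partial_\theta\beta=\bar B_1-B_1$ with $\beta$ of angular mean zero. The function $\beta$ is a weighted integral of rotations of $B_1$. It is therefore smooth and vanishes for $r\ge r_p/2$. The form $\mathbf a_1-\beta r\,dr$ has field $\bar B_1$.

Let $\mathbf b=\Sigma^*(\beta r\,dr)$, so that $|\mathbf b|\le\|\beta\|_\infty R_pR_p'/r$. It remains to choose $R_p$ as stated, equal to $r_pe^\tau$ near $\tau=0$ and to a multiple of $e^\tau$ near $-\infty$, with $R_p'$ sufficiently small wherever $R_p\le r_p/2$. ∎

## 6. Proof of Theorems 1 and 2

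Conditions 3 and 4 of Theorem 1 are equivalent because $\kappa$ is monotone in the disc. If condition 3 fails, Lemma 2 gives an orthonormal sequence on which $H$ is bounded, whatever $V$ is. So 2 implies 3. If $r<\sup\ell_B$, some disc of radius $r$ has $\kappa<1/r$, and Lemma 2 gives $\Gamma(B)\le11/r$. This is the upper bound in Theorem 2.

The remaining assertions will follow from the next statement.

**Proposition 3.** *If $\mathbf A$ is smooth and $\kappa(Q(x,1))\ge1$ for all $x$, then $\Gamma(g_0,\mathbf A)\ge c$ for an absolute constant $c>0$.*

The idea is to construct a map $F\in\mathcal F$ such that $F^*\mathbf A$ is nearly admissible and $\|dF\|\le Cw$. We first gather the field into separate islands. We cut each island into rings of small flux and send each ring into one side disc. The cuts must be short, and for this we use the following lemma, proved in Appendix B.

**Lemma 6.** *There are absolute constants $r_0\in(0,\frac1{20})$ and $C$ with the following property. Let $\Omega\Subset Q(0,r_0)$ be a smooth Jordan domain of perimeter $L\le1$. Then there are $s_\Omega\in(0,1)$ and a diffeomorphism $G$, equal to the identity outside $Q(0,1)$, such that $G(Q(0,s_\Omega))=\Omega$ and*
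$$\sup_{s\le s',\ \theta}|\partial_\theta G(se^{i\theta})|+\int_0^{s'}|\partial_sG(s)|\,ds\le\begin{cases}C&\text{for }s'=1,\\ CL&\text{for }s'=s_\Omega.\end{cases}$$

*Proof of Proposition 3.* Take $M$ and $\delta$ from Proposition 2 with $K=2$ and $\eta=\frac12$. All constants below are then absolute.

*Step 1: islands.* Let $f$ be a smooth odd function on $\mathbb R$ with $f(x+10)=f(x)+4$ such that
$$f(x)=x/r_0\ \text{ on }[0,r_0],\qquad f'>0\ \text{ on }[0,\tfrac12),\qquad f=2\ \text{ on }[\tfrac12,\tfrac{19}2].$$
Put $P(x_1,x_2)=(f(x_1),f(x_2))$.

We have $P\in\mathcal F$. To see this, take $\varphi\in C_0^\infty(0,10)$ with $\varphi'=1$ near $[\frac12,\frac{19}2]$. The map $(f(x_1),x_2)$ becomes a diffeomorphism if we add $\sum_k\varepsilon_k(x_2)\varphi(x_1-10k)$ to its first component, with sufficiently small positive functions $\varepsilon_k$. These can be taken arbitrarily small in the strong $C^1$ sense. The second variable is treated in the same way.

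The field $B_1$ of $P^*\mathbf A$ is supported in the discs $Q(n,1)$, $n\in10\mathbb Z^2$, and $\kappa_{B_1}(Q(n,r_0))\ge1$. The next three steps are carried out near each $n$. To simplify the notation we take $n=0$.

*Step 2: rings.* By Lemma 1(b) there is $\Omega\Subset Q(0,r_0)$ with perimeter $L\le1$ and $|\int_\Omega B_1|\ge L/3$. Take $G$ from Lemma 6, and let $\Phi(s)$ be the flux of $B_1$ through $G(Q(0,s))$. Put $\Phi_0=\min(\delta,L/3)\ge\delta L/3$. Let $s_*\le s_\Omega$ be the smallest radius with $|\Phi(s_*)|=\Phi_0$.

We choose radii $1=s_0>s_1>\dots>s_N>0$ as follows. Move inwards from $1$, stopping each time $\Phi$ has changed by $\delta$ in absolute value since the last stop, until $s_*$ is reached. Stop at $s_*$ as well. Then make $M$ further stops, each time $\Phi$ has changed by $\Phi_0/(M+1)$. This is possible since $\Phi(0)=0$. Thus $M\le N<\infty$.

Call the ring $[s_k,s_{k-1}]$ active unless $s_k=s_*$. Let $L_k=C$ for the rings outside $s_*$ and $L_k=CL$ for those inside, with $C$ from Lemma 6. Put $\Phi_k=\Phi(s_{k-1})-\Phi(s_k)$. Then:

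- on the $k$-th ring, $|\partial_\theta G|\le L_k$, and the arc $G([s_k,s_{k-1}])$ has length at most $L_k$;
- the oscillation of $\Phi$ on each ring is at most $2\delta$, and $|\Phi|\le\delta$ on $[0,s_N]$;
- on an active ring the oscillation of $\Phi$ is at most $2|\Phi_k|$, and
$$L_k\le C|\Phi_k|.\tag{12}$$

The numbers $N$ and the active indices define an arrangement.

*Step 3: sending the rings into the side discs.* Write $z=e^{t+i\vartheta}$ and let $h=1/(100M)$. Choose a smooth nondecreasing function $S(t)$ as follows.

- For $t\ge0$ it is a fixed function, equal to $1$ near $0$ and to $e^t$ for $t\ge1$.
- On $[t_k-h,t_k+h]$ it rises from $s_k$ to $s_{k-1}$, in such a way that $t\mapsto G(S(t))$ has speed at most $CL_k$.
- It is locally constant on the rest of $[t_N-2,0]$, and it is a positive multiple of $e^t$ for $t\le t_N-3$.

Let $\Theta$ be a fixed smooth nondecreasing function with $\Theta(\vartheta+2\pi)=\Theta(\vartheta)+2\pi$ and $\Theta=0$ on $[-\pi+h,\pi-h]$. Let $\chi$ be a cutoff function with values in $[0,1]$ and $|\chi'|\le C$. We take $\chi=1$ on $[t_N-\frac12,0]$ and $\chi=0$ outside $[t_N-1,1]$. Define
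$$\Pi(e^{t+i\vartheta})=S(t)\exp\big(i(1-\chi(t))\vartheta+i\chi(t)\Theta(\vartheta)\big).$$
This map is the identity for $|z|\ge e$ and a dilation near $0$. In the coordinates $(t,\vartheta)$, its convex combinations with the identity are triangular with positive diagonal derivatives. So $\Pi\in\mathcal F$.

Let $F_1=P\circ G\circ\Pi$. For $t_N-2\le t\le0$, the Jacobian of $\Pi$ vanishes outside the squares
$$\Delta_k=\{|t-t_k|\le h,\ |\vartheta-\pi|\le h\}.$$
For $t\ge0$, the image of $\Pi$ lies outside the unit disc. So the field of $F_1^*\mathbf A$ is supported in these squares and in $\{t\le t_N-2\}$.

Outside the squares, and for $t_N-2\le t\le0$, either $S$ is locally constant or $\Pi$ takes its values on the positive real axis. Only the derivatives of $G$ controlled in Step 2 occur there. Hence $\|dF_1\|\le C/d$ on $\mathcal O$.

Let $Q_p$ be the $k$-th side disc, so that $\Delta_k\subset\frac14Q_p$. For the same reason,
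$$|\partial_\vartheta F_1|\le CL_k\ \text{ on }Q_p,\qquad|\partial_tF_1|\le CL_k\ \text{ on }Q_p\setminus\Delta_k.$$

*Step 4: making the uncontrolled direction radial.* Choose a diffeomorphism $\Lambda$, equal to the identity outside a compact subset of $\frac12Q_p$, that maps a polar rectangle about $p$ onto $\Delta_k$. We require that it take the circular arcs of the rectangle to the curves $t=\text{const}$. Such a map exists by the isotopy extension theorem, and rescaled copies of a single one serve for all side discs.

Put $F_2=F_1\circ\Lambda$. Write $L_p=L_k$ for the $k$-th side disc and $L_p=1$ for the central disc. In polar coordinates about $p$ we now have, for every disc,
$$|\partial_\theta F_2|\le CL_p\ \text{ on }Q_p,\qquad\|dF_2\|\le CL_p/r_p\ \text{ on }Q_p\setminus\tfrac12Q_p.\tag{13}$$

The field of $F_2^*\mathbf A$ is supported in the discs $\frac12Q_p$. Its flux through a concentric subdisc of the $k$-th side disc is a difference of two values of $\Phi$ on the $k$-th ring, and the total flux there is $\Phi_k$. In the central disc the corresponding fluxes are values of $\Phi$ on $[0,s_N]$.

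*Step 5: conclusion.* Apply Lemma 5 to $F_2^*\mathbf A$, with $T_p=\log(2\pi/|\Phi_k|)$ in the active discs and $T_p=1$ in the others. Put $F=F_2\circ\Sigma\in\mathcal F$. By Step 2, $F^*\mathbf A=\mathbf a+\mathbf b$ with $\mathbf a$ $(\delta,2)$-admissible. We may take $\sup|\mathbf b|/w$ as small as we please. So (3), with $W=0$ and twice the constant, holds for $D_{F^*\mathbf A}$.

We also take $R_p'$ so small where $R_p\le r_p/2$ that $|\partial_\tau F|\le CL_p$ there. By (13), $\|dF\|\le CL_p/r$ on $Q_p$. By (12), $L_p\le Cw_p$. Thus $\|dF\|\le Cw$ everywhere.

Choose a smooth positive function $\rho$ with $\|dF\|\le\rho\le Cw$. Then
$$\|\rho^{-1/2}(D_{F^*\mathbf A}+U)\psi\|\ge c\|\rho^{1/2}\psi\|,\qquad\psi\in C_0^\infty,$$
which gives $\Gamma(\rho^2g_0,F^*\mathbf A)\ge c$. Since $F^*g_0\le\rho^2g_0$, Proposition 1 completes the proof. ∎

*Proof of Theorem 2.* Only the lower bound remains. For smooth $\mathbf A$ it follows from Proposition 3 by scaling. In general, let $r>\sup\ell_B$ and choose a smooth $\mathbf A'$ with $\|\mathbf A-\mathbf A'\|_\infty\le\varepsilon<1/(2r)$. This changes $\kappa$ and $\Gamma$ by at most $\varepsilon$. Hence $\ell_{\operatorname{curl}\mathbf A'}\le2r$ and $\Gamma(B)\ge c/(2r)-\varepsilon$. Let $\varepsilon\to0$ and $r\downarrow\sup\ell_B$. ∎

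*Proof of Theorem 1.* It remains to show that 4 implies 1. Bounded perturbations of $\mathbf A$ affect neither condition 1 nor condition 3, so we may assume that $\mathbf A$ is smooth.

Choose a smooth positive function $\lambda(s)$, equal to $1$ on $[0,1]$, that decreases to zero so slowly that $|s\lambda'|\le\lambda/2$ and
$$\lambda(s)>4\sup_{|x|\ge\sqrt s}\ell_B(x)\quad\text{for large }s.$$
The map $F(z)=\lambda(|z|)z$ is a diffeomorphism with $|F(z)|\ge\sqrt{|z|}$ for $|z|\ge1$. The singular values of $dF$ lie in $[\lambda/2,\lambda]$.

For large $|z|$, the map $F$ multiplies lengths in $Q(z,1)$ by at least $r=\lambda(|z|)/4$. It follows that
$$\kappa_{F^*B}(Q(z,1))\ge r\,\kappa_B(Q(F(z),r))\ge1.$$
So $\ell_{F^*B}$ is bounded, and $\Gamma(g_0,F^*\mathbf A)>0$ by Proposition 3 and scaling.

Define $m\ge1$ by $m(F(z))=1/\lambda(|z|)$. Then $F^*(m^2g_0)\le g_0$, and Proposition 1 gives $\Gamma(m^2g_0,\mathbf A)>0$. Hence there are $c'>0$ and a smooth $V$ such that
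$$\|H\psi\|\ge\|m^{-1/2}H\psi\|\ge c'\|m^{1/2}\psi\|,\qquad\psi\in C_0^\infty.$$
Since $m\to\infty$ at infinity, local elliptic estimates and Rellich's theorem show that the domain of $H$ embeds compactly in $L^2$. ∎

## 7. Proof of Theorem 3

Lemma 2 gives $\Gamma(\varepsilon B)\le\varepsilon\kappa_\infty+10/r$ for all $r$, so $\Gamma(\varepsilon B)\le\varepsilon\kappa_\infty$. For the lower bound we build the tubes on curves that are nearly optimal in (1).

We may assume that $B$ and $\mathbf A$ are smooth. Indeed, mollifying $B$ at scale $s$ changes $\mathbf A$, up to a gauge transformation, by at most $Cs\|B\|_\infty$. We may also assume $\kappa_\infty>0$. Fix $0<k<\kappa_\infty$ and $\eta\in(0,1)$. Constants may now depend on $B$, $k$ and $\eta$, but not on $\varepsilon$.

Choose $r_1$ with $\inf_x\kappa(Q(x,r_1))>k$. The Biot–Savart potentials of the fields $B(x+\cdot)1_{Q(0,r_1)}$ form a precompact family in the uniform norm on $Q(0,r_1)$. Hence there are finitely many smooth Jordan domains such that every disc of radius $r_1$ compactly contains a translate $\Omega$ of one of them with $|\int_\Omega B|\ge k|\partial\Omega|$.

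Replacing $\mathbf A$ by $\mathbf A(\lambda\,\cdot)$ divides $r_1$ by $\lambda$. It changes neither $\kappa_\infty$ nor $\liminf\Gamma(\varepsilon B)/\varepsilon$. Consider the arrangement with $N(n)=M$ and all side discs active. We may thus assume that each side disc $Q_p$ contains such a domain $\Omega_p$. Let $L_p$ be its perimeter.

Choose $F_1\in\mathcal F$, equal to the identity outside the doubled side discs, with the following property. On $r_p/2\le r\le3r_p/2$ it depends only on $\theta$ and parametrizes $\partial\Omega_p$ with constant speed. It is obtained by collapsing this annulus radially onto $\partial Q_p$ and then applying a diffeomorphism of $2Q_p$. Finitely many maps suffice up to translation, so $\|dF_1\|\le C$.

The field of $F_1^*\mathbf A$ is bounded and vanishes on these annuli. We move the part of it that lies outside the side discs into the central discs. To do so, split this part by a periodic partition of unity. From each piece subtract a bump of equal flux, supported in the half-size central disc. Then solve for a compactly supported primitive in the square of side $12$ with the closed side discs removed, using Bogovskiĭ's operator [6]. This produces a bounded smooth form $\mathbf b_1$, vanishing on the side discs, such that the field of $F_1^*\mathbf A-\mathbf b_1$ is supported in the closures of the discs $\frac12Q_p$.

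Apply Lemma 5 to $\varepsilon(F_1^*\mathbf A-\mathbf b_1)$, with $T_p=\log(1/|\alpha_p|)$ in the side discs, and put $F=F_1\circ\Sigma$. Then $F^*(\varepsilon\mathbf A)=\mathbf a+\mathbf b$ with $|\mathbf b|\le C\varepsilon w$. In all discs $|\alpha_p(\tau)|\le C\varepsilon$, and in the side discs
$$|\alpha_p|\ge\varepsilon kL_p/(2\pi)\ge c\,\varepsilon.\tag{14}$$

For $-2T_p\le\tau\le0$ in a side disc we have exactly $\|dF\|=L_p/(2\pi r)$. We can therefore choose a smooth $\rho\ge\|dF\|$, bounded away from zero and radial in the side discs, such that

- $\rho\le C$ on $\mathcal O$, and $\rho\le C/r$ in all discs;
- $\rho=L_p/(2\pi r)$ for $-2T_p\le\tau\le-1$ in the side discs.

Let $E$ be real with $|E|\le(1-\eta)\varepsilon k$. Put $W=E\rho$ on the side discs and $W=0$ elsewhere. By (14) there is a $K$, independent of $\varepsilon$, such that (4) holds and $\mathbf a$ is $(\delta,K)$-admissible for all small $\varepsilon$. Moreover,
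$$|E\rho-W|+|\mathbf b|\le C\varepsilon w.$$
For small $\varepsilon$ these errors can be absorbed in (3). Since $w\ge c\,\varepsilon\rho$, we obtain $\|(H_\rho-E)\psi\|\ge c_\varepsilon\|\psi\|$ on $C_0^\infty$, with $c_\varepsilon>0$ and
$$H_\rho=\rho^{-1/2}\big(D_{F^*(\varepsilon\mathbf A)}+U\big)\rho^{-1/2}.$$

The operator $H_\rho$ does not depend on $E$. It is essentially self-adjoint because the metric $\rho^2g_0$ is complete [3]. Its spectrum therefore avoids the whole interval $|E|\le(1-\eta)\varepsilon k$. By Proposition 1,
$$\Gamma(\varepsilon B)\ge\Gamma\big(\rho^2g_0,F^*(\varepsilon\mathbf A)\big)\ge(1-\eta)\varepsilon k$$
for all small $\varepsilon$. Letting $\eta\to0$ and $k\to\kappa_\infty$ proves the theorem. ∎

## Appendix A. The radial problem

*Proof of Lemma 3.* Choose a smooth function $\omega$ on $\mathbb R$ with $0\le\omega'\le\frac12$, equal to $0$ for $\tau\le-b$ and to $\pi/2$ for $\tau\ge b$. Put
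$$u_0=\omega'+\tfrac12\sin2\omega.$$
Then $0\le u_0\le1$ and $\operatorname{supp}u_0\subset[-b,b]$. Let $\gamma>0$ solve $\gamma'=\frac12\gamma\cos2\omega$ with $\int_{\mathbb R}\gamma^2=1$. By keeping $\omega=\pi/4$ on a sufficiently long interval we achieve
$$q:=\int_{\mathbb R}\gamma^2\sin2\omega>1-\eta/2 .$$
These choices depend only on $\eta$.

In an active disc write $\alpha=\alpha_p$, $T=T_p$ and $\nu=-\operatorname{sgn}\alpha$. For small $\delta$ we have $T>b+1$. We define
$$U=\nu\,u_0(\tau+T)/r.$$
Thus $u=\nu u_0(\cdot+T)-v$ in (5), where $v=rW$ and $|v|\le K|\alpha|$. In the other discs $u=0$. We drop the indices $p,j$ and put $f=hZ$.

*Nonresonant channels.* Suppose that $|j|\ge\frac32$ or that the disc is not active. Then $\mu-|u|\ge|j|/4$ for small $\delta$, and (5) gives
$$\tfrac12(|X|^2-|Y|^2)'\ge\tfrac14|j|\,|Z|^2-|Z|\,|f|.$$
Integration yields
$$|\zeta|^2+\tfrac14|j|\,\|Z\|^2\le|\xi|^2+4\|f\|^2/|j|.\tag{15}$$
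Since $w_p\le1$, this proves (7).

Let $Z_1=(\exp(-\int_\tau^0\mu),\,0)$. Then $hZ_1=uZ_1$. This vanishes if the disc is not active. Otherwise $\mu\ge\frac54$, and $\|uZ_1\|\le C(e^{-5T/4}+|\alpha|)\le C\delta$. Applying (15) to $Z-\xi Z_1$ proves (8).

*Resonant channels.* Let the disc be active and let $j=\pm\frac12$. The expression $h$ is self-adjoint in $L^2(-\infty,0)$ with the boundary condition $X(0)=0$. Let $h_0$ be the operator obtained by setting $\mu=\frac12$ and $v=0$. Then $\|h-h_0\|\le C|\alpha|$. The function
$$Z_0=(X_0,Y_0)=(\gamma\cos\omega,\ \nu\gamma\sin\omega)(\cdot+T)$$
lies in $\ker h_0$. It satisfies $\|Z_0\|=1+O(|\alpha|)$ and $Y_0(0)^2=c_0e^{-T}=c_0|\alpha|$, where $c_0>0$ depends only on $\eta$.

The eigenvalue $0$ of $h_0$ is simple and isolated, uniformly in $T$. To see this, take $\hat Z$ in the domain and subtract a multiple of $Z_0$ so that its first component vanishes at $-T-b$. Outside $[-T-b,-T+b]$ the system is diagonal. There we integrate the first component backwards, from $-T-b$ and from $0$, and the second component forwards. Inside that interval we use Gronwall's inequality. This gives
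$$\operatorname{dist}(\hat Z,\mathbb CZ_0)\le C\|h_0\hat Z\|.$$

By perturbation theory, $h$ has exactly one eigenvalue $\lambda$ in a fixed neighbourhood of $0$. Its normalized eigenfunction is $Z_0+O(|\alpha|)$, and
$$\lambda=\langle Z_0,(h-h_0)Z_0\rangle+O(\alpha^2)=\mp|\alpha|q-\int v|Z_0|^2+O(\alpha^2).$$
Here we used that $|Z_0|^2$ has integral $O(|\alpha|)$ outside $[-2T,-1]$. By (4), for small $\delta$,
$$\eta|\alpha|/4\le\mp\lambda\le3|\alpha|,\qquad\|h^{-1}\|\le C/|\alpha|.\tag{16}$$

Now let $Z_1=(e^{\tau/2},0)$, and let $g$ be the differential expression $h$ applied to $Z_1$. Then $g=\nu u_0(\cdot+T)Z_1+O(|\alpha|)$ in $L^2$, so $\|g\|\le C|\alpha|^{1/2}$. Integration by parts gives
$$\zeta=\langle g,Z\rangle-\langle Z_1,f\rangle,\qquad\langle g,Z_0\rangle=Y_0(0)+O(|\alpha|).$$
Furthermore,
$$Z=\xi Z_1+h^{-1}(f-\xi g).$$
Together with (16), this identity gives (7). It also gives $|\zeta-m\xi|\le C|\alpha|^{-1/2}\|f\|$, where
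$$m=\langle g,Z_1\rangle-\langle g,h^{-1}g\rangle=-c_0|\alpha|/\lambda+O(|\alpha|^{1/2}).$$
By (16), $c\le\pm m\le C$ for small $\delta$. This proves (8). ∎

## Appendix B. A foliation by short curves

*Proof of Lemma 6.* We use classical facts on conformal maps, for which see [5, 7]. Let $f_e(z)=z+O(1)$ map $\{|z|>s_\Omega\}$ conformally onto the exterior of $\Omega$. Here $s_\Omega\le r_0$ is the logarithmic capacity of $\overline\Omega$. The maximum principle gives $|f_e(z)-z|\le2r_0$. The area theorem gives $|f_e'|\le2$ for $|z|\ge2s_\Omega$.

The function $|f_e'|$ is subharmonic, also at infinity. Its mean over each circle is therefore at most its boundary mean $L/(2\pi s_\Omega)$. It follows that the image of the circle of radius $s$ has length at most $2L+4\pi s$. Averaging over the angle, we also find a ray whose part in $s_\Omega\le|z|\le1$ has an image of length at most $L+2$.

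If $r_0$ is small, $f_e$ is $C^1$-close to the identity on $|z|\ge\frac14$. We interpolate it to the identity in $\frac14\le|z|\le\frac12$. We then precompose with a twist of bounded angle, which is a rotation on $|z|\le\frac12$ and the identity on $|z|\ge\frac34$. In this way the chosen ray is parametrized by the positive real axis.

Let $f_i$ map $Q(0,s_\Omega)$ conformally onto $\Omega$, rotated so that it agrees with the modified exterior map at the point $s_\Omega$. By subharmonicity of $|f_i'|$, the images of concentric circles have length at most $L$. By the Fejér–Riesz inequality, the image of a radius has length at most $L/2$.

We have obtained a foliation of the punctured plane by closed curves, together with a transversal path, and both obey the required length bounds. They are smooth and nondegenerate up to $\partial\Omega$ from either side. We smooth them in a thin collar of $\partial\Omega$, keeping $\partial\Omega$ as a leaf. In the collar the leaves are $C^1$-small graphs over $\partial\Omega$, so the lengths change arbitrarily little.

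Finally, we parametrize each leaf with constant speed, starting from the transversal. Close to the centre we retain the parametrization by $f_i$, whose speed there is less than $L$. We pass from one parametrization to the other by a convex combination of the two angle functions. This preserves a lower bound on their derivatives with respect to arc length, and hence the bound on the speed. The resulting diffeomorphism $G$ has all the stated properties. ∎
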